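# The Space of Unlinks: Cohomology, Flying Rings and Formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_n$ be the space of smooth embeddings of $n$ labelled circles in $\mathbb R^3$ whose image is an unlink. Its fundamental group is well understood, but $E_n$ is not aspherical, so the group tells only part of the story. We compute the integral cohomology ring of $E_n$. Over the cohomology of $SO(3)^n$ it is generated by the Künneth components of the Gauss maps, and it is a free module with Poincaré polynomial $\prod_{k=1}^{n-1}(1+nt+kt^2)$.

We then ask whether cohomology determines the rational homotopy type. For the subspace of horizontal round circles, or "flying rings", it does. We prove that this space is formal, by combining a Drinfel'd associator with a cabling operation. The space $E_n$ itself is not formal for any $n\ge2$.

**Contents.** 1. Introduction. 2. Rings, Shrinking and Gauss Classes. 3. The Cohomology Ring. 4. Formality and Its Failure. 5. Odds and Ends. 6. Glossary of notation.

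## 1. Introduction

### 1.1. Motivation and background

Two basic facts are known about the space of $n$ labelled points in $\mathbb R^3$. Its cohomology is generated by classes $\omega_{ij}$ of degree 2, subject to quadratic relations [Ar, Co]. It is also *formal*: its algebra of forms is quasi-isomorphic to its cohomology [Ko, LV]. This paper is about what becomes of these facts when the points grow into unknotted, unlinked circles.

Circles can fly through one another, so their configuration spaces have interesting fundamental groups [Go]. Let $Y_n$ be the space of $n$ labelled disjoint horizontal round circles in $\mathbb R^3$. Its fundamental group is the McCool group $P\Sigma_n$, also called the pure welded braid group [BH]. For this *group*, analogues of both facts are available. Its cohomology ring was conjectured by Brownstein and Lee [BL] and determined by Jensen, McCammond and Meier [JMM]; see also Griffin [Gr]. Berceanu and Papadima [BP] proved that it is 1-formal.

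Less is known about the *spaces*, which are not aspherical: already $Y_2\simeq S^1\vee S^1\vee S^2$. Brendle and Hatcher [BH] proved that smooth unlinks can be replaced by round ones without changing the homotopy type. Kupers [Ku] proved homological stability for unlinked circles. Boyd and Bregman [BB] built a semi-simplicial model for spaces of split links and used it to compute fundamental groups.

To our knowledge, the cohomology rings of $E_n$ and $Y_n$ have not been determined, nor has their formality been decided. We understand that Griffin has unpublished work on the homology of spaces of circles. We have not seen it, and it may overlap with the additive part of our first result.

### 1.2. The results, and how they are proven

There are three main results.

1. Theorem 3.2 presents $H^*(E_n;\mathbb Z)$ and $H^*(Y_n;\mathbb Z)$ by generators and quadratic relations. By Theorem 3.5, $H^*(Y_n;\mathbb Z)$ is torsion-free, and the Poincaré polynomials of $Y_n$ and $E_n$ are
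$$\prod_{k=1}^{n-1}(1+nt+kt^2)\qquad\text{and}\qquad(1+t^3)^n\prod_{k=1}^{n-1}(1+nt+kt^2).$$

2. Theorem 4.1 states that $Y_n$ is formal over $\mathbb Q$ for every $n$.

3. Theorem 4.6 states that $E_n$ is not formal for $n\ge2$.

For the first result we shrink all the circles together until one of them is a point. This deformation is due to Freedman and Skora [FS], and it is a main tool in [BH]. We use it to cover the space by pieces that fibre over spaces of fewer circles. A multigrading then makes the Mayer–Vietoris spectral sequence collapse.

For the second result we use Sullivan's criterion [Su]: it is enough to lift a grading automorphism from cohomology to forms. Cabling rescales the generators of degree 1, and an associator rescales those of degree 2. Petersen [Pe] used Sullivan's criterion in a related way for the little discs operad. The third result comes from a Massey product.

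Cohomology has integer coefficients unless we say otherwise.

## 2. Rings, Shrinking and Gauss Classes

> **Section Summary.** We allow round circles to degenerate to points (2.1), and show that the resulting manifold with corners retracts onto its boundary (2.2). We then define the generating classes and derive relations between them (2.3).

### 2.1. Spaces of rings

A *ring* is a triple $(c,r,A)\in\mathbb R^3\times[0,\infty)\times SO(3)$. We think of it as the loop
$$\gamma(\theta)=c+rA(\cos\theta,\sin\theta,0),$$
which lies in the plane $\Pi=c+A(\mathbb R^2\times0)$. If $r=0$ the loop is constant.

To treat $E_n$ and $Y_n$ together, we let the frames $A$ depend on a parameter. Fix a finite set $S$, a closed connected smooth manifold $X$, and smooth maps $A_i\colon X\to SO(3)$ for $i\in S$.

**Definition 2.1.** Let $R_S\subset X\times(\mathbb R^3\times[0,\infty))^S$ be the open set of those $(x,(c_i,r_i))$ for which the rings $(c_i,r_i,A_i(x))$ are pairwise disjoint and have pairwise linking number zero. For $I\subset S$, the *face* $F_I\subset R_S$ is given by $r_i=0$ for all $i\in I$. Thus $F_\emptyset=R_S$. Let $F_I^\circ\subset F_I$ be the part where the remaining radii are positive.

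Each $F_I$ is a topological manifold with boundary, and its interior is $F_I^\circ$. Hence $F_I^\circ\hookrightarrow F_I$ is a homotopy equivalence.

**Example 2.2.** If $S=\{1,\dots,n\}$, $X$ is a point and all $A_i=1$, then $F_\emptyset^\circ=Y_n$.

**Example 2.3.** Let $X=SO(3)^n$, with the $A_i$ the projections. Then $F_\emptyset^\circ\subset E_n$, and this inclusion is a weak equivalence.

Indeed, the theorem of Brendle and Hatcher [BH] says that the space of $n$ disjoint, pairwise unlinked round circles includes into the space of smooth $n$-component unlinks as a homotopy equivalence. There both spaces are unlabelled and unparametrized. Our two spaces are principal bundles over these, with groups $O(2)\wr S_n$ and $\operatorname{Diff}(S^1)\wr S_n$, and $O(2)\hookrightarrow\operatorname{Diff}(S^1)$ is a homotopy equivalence. In particular $E_1\simeq SO(3)$.

### 2.2. Shrinking

**Lemma 2.4** (after [FS]). *If $S\neq\emptyset$, then $R_S$ deformation retracts onto $\bigcup_{i\in S}F_{\{i\}}$.*

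*Proof.* Keep the centres and frames fixed, and replace each $r_i^2$ by $r_i^2-s$, where $s$ runs from $0$ to $\min_jr_j^2$. We need only check that two rings, say 1 and 2, stay disjoint. Their linking number then stays zero.

Put $p_i(y)=r_i^2-|y-c_i|^2$. A collision at time $s>0$ is a point $y\in\Pi_1\cap\Pi_2$ with $p_1(y)=p_2(y)=s$. The function $p_1-p_2$ is affine, so its zero set $Z$ in $\Pi_1\cap\Pi_2$ is an affine subspace containing $y$.

If $\dim Z\ge1$, then $p_1$ tends to $-\infty$ along $Z$, so it vanishes somewhere on $Z$. There the original rings meet, a contradiction.

Otherwise $\Pi_1\cap\Pi_2$ is a line, along which $p_1-p_2$ changes sign at $y$. The two intervals $\{p_i\ge0\}$ of this line both have $y$ in their interior. One of them reaches further on one side of $y$, and the other reaches further on the other side. So ring 1 crosses the disc of ring 2 exactly once, transversally. The linking number is then $\pm1$, again a contradiction. $\square$

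We shall use Mayer–Vietoris for the closed cover by the $F_{\{i\}}$. This is valid in sheaf cohomology, which agrees with singular cohomology here because all the spaces involved are metrizable and locally contractible.

### 2.3. Gauss classes

Let $v\in H^2(S^2)$ be the orientation class, and let $u_i\in H^1((S^1)^S)$ come from the $i$-th factor. For $i\ne j$ consider the Gauss map
$$g_{ij}\colon R_S\times(S^1)^S\to S^2,\qquad g_{ij}=\frac{\gamma_i(\theta_i)-\gamma_j(\theta_j)}{|\gamma_i(\theta_i)-\gamma_j(\theta_j)|}.$$
Put $G_{ij}=g_{ij}^*v$, so that $G_{ji}=-G_{ij}$. The coefficient of $u_iu_j$ in $G_{ij}$ is a linking number, so it is zero.

**Definition 2.5.** The *Gauss classes* $\alpha_{ij}\in H^1(R_S)$ and $\omega_{ij}=-\omega_{ji}\in H^2(R_S)$ are defined by
$$G_{ij}=\omega_{ij}+\alpha_{ij}u_j-\alpha_{ji}u_i.$$
We also let $\varepsilon_j\in H^2(X)$ be the pullback under $A_j$ of the non-zero class $\varepsilon\in H^2(SO(3))=\mathbb Z/2$.

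The same formula defines Gauss classes for any family of pairwise disjoint loops with zero linking numbers, and in particular on $E_n$.

The class $\alpha_{ij}$ counts how often ring $i$ flies through ring $j$. When $r_j=0$ the map $g_{ij}$ is independent of $\theta_j$, and so
$$\alpha_{ij}=0\quad\text{on }F_{\{j\}}.\tag{1}$$

**Proposition 2.6.** *For distinct $i,j,k$ the following hold in $H^*(R_S)$:*
$$\alpha_{ij}^2=0,\qquad\omega_{ij}^2=0,\qquad\alpha_{ij}\alpha_{ji}=0,\qquad\alpha_{ij}\omega_{ij}=\varepsilon_j\alpha_{ij},\tag{2}$$
$$\omega_{ij}\omega_{ik}=\omega_{ij}\omega_{jk}+\omega_{ik}\omega_{kj},\tag{3}$$
$$\alpha_{ij}\omega_{ik}=\alpha_{ij}\omega_{jk}+(\omega_{ik}-\omega_{ij})\alpha_{kj},\tag{4}$$
$$\alpha_{ij}\alpha_{ik}=\alpha_{ij}\alpha_{jk}-\alpha_{ik}\alpha_{kj}.\tag{5}$$

*Proof.* The Arnold relation for three distinct points in $\mathbb R^3$ [Co] pulls back to
$$G_{ij}G_{ik}=G_{ij}G_{jk}+G_{ik}G_{kj}.$$
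Its coefficients of $1$, $u_j$ and $u_ju_k$ are (3), (4) and (5). The first two relations in (2) hold because $\alpha_{ij}$ is pulled back from $S^1$ and $\omega_{ij}$ from $S^2$.

For the last two relations in (2) we may forget the other rings and take $S=\{i,j\}$. The cohomology of $F_{\{i,j\}}\simeq X\times S^2$ is generated over $H^*(X)$ by $\omega_{ij}$, so restriction from $F_{\{i\}}$ is onto. By Lemma 2.4 and Mayer–Vietoris, $H^*(R_S)$ therefore injects into $H^*(F_{\{i\}})\oplus H^*(F_{\{j\}})$. By (1), it remains only to check that $\alpha_{ij}(\omega_{ij}-\varepsilon_j)=0$ on $F_{\{i\}}^\circ$.

Let $N$ be the complement of the standard unit circle in $\mathbb R^3$. The coordinate $y=r_j^{-1}A_j^{-1}(c_i-c_j)$ identifies
$$F^\circ_{\{i\}}\cong X\times N\times\mathbb R^3\times(0,\infty),\qquad g_{ij}=A_j\cdot g_0(y,\theta_j),\tag{6}$$
where $g_0\colon N\times S^1\to S^2$ is the Gauss map of the standard circle.

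The action $m\colon SO(3)\times S^2\to S^2$ satisfies $m^*v=\varepsilon+v$. Indeed, by the Gysin sequence an orbit map $SO(3)\to S^2$ is onto on $H^2$. Hence $\alpha_{ij}$ and $\omega_{ij}-\varepsilon_j$ are both pulled back from $N$. Their product vanishes because $H^3(N)=0$. $\square$

## 3. The Cohomology Ring

> **Section Summary.** We define an algebra by the relations just found, and give it a multigrading (3.1). An induction over all faces at once shows that it is the cohomology ring (3.2). The same induction yields the Betti numbers (3.3).

### 3.1. The candidate algebra

**Definition 3.1.** Let $\mathcal A_S$ be the graded-commutative $H^*(X)$-algebra with generators $\alpha_{ij}$ of degree 1 and $\omega_{ij}=-\omega_{ji}$ of degree 2, for $i\ne j$ in $S$, and with relations (2)–(5).

**Theorem 3.2.** *The natural map $\mathcal A_S\to H^*(R_S)$ is an isomorphism. In particular, (2)–(5) present $H^*(E_n)$ as an algebra over $H^*(SO(3)^n)$. With all $\varepsilon_j=0$, they present $H^*(Y_n)$ over $\mathbb Z$.*

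Let $e_j$ be the standard basis of $\mathbb N^S$. Give $\alpha_{ij}$ the *hoop degree* $e_j$, and give the $\omega_{ij}$ and $H^*(X)$ hoop degree $0$. All the relations are homogeneous, so
$$\mathcal A_S=\bigoplus_{a\in\mathbb N^S}\mathcal A_S(a).$$
For $I\subset S$, let $\mathcal A_S^I$ be the quotient of $\mathcal A_S$ by all $\alpha_{ji}$ with $i\in I$. It is the sum of those $\mathcal A_S(a)$ for which $a$ vanishes on $I$.

**Lemma 3.3.** *If $S\ne\emptyset$ and $a_j>0$ for all $j\in S$, then $\mathcal A_S(a)=0$.*

*Proof.* A monomial of hoop degree $a$ contains, for every $j$, a factor $\alpha_{ij}$ for some $i$. So it contains a cycle $\alpha_{i_1i_2}\alpha_{i_2i_3}\cdots\alpha_{i_li_1}$ with distinct indices and $l\ge2$.

Cycles of length 2 vanish by (2). By (5),
$$\alpha_{ij}\alpha_{jk}=\alpha_{ij}\alpha_{ik}+\alpha_{ik}\alpha_{kj}$$
is a multiple of $\alpha_{ik}$. Hence every longer cycle is a multiple of a shorter one. $\square$

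### 3.2. Induction over the faces

By (1) there are maps $\Phi_I\colon\mathcal A_S^I\to H^*(F_I)$, compatible with restriction to smaller faces. Theorem 3.2 is the case $I=\emptyset$ of the following.

**Proposition 3.4.** *Every $\Phi_I$ is an isomorphism.*

*Proof.* We induct on $|S|$, keeping $X$ fixed. For $S=\emptyset$ both sides are $H^*(X)$.

**The case $I\ne\emptyset$.** Pick $i\in I$ and put $S'=S\setminus\{i\}$, $I'=I\setminus\{i\}$. Forgetting the point $c_i$ maps $F_I^\circ$ to the open face of $R_{S'}$ indexed by $I'$. By isotopy extension this is a fibre bundle. Its fibre is the complement in $\mathbb R^3$ of the points labelled by $I'$ and the circles labelled by $S\setminus I$.

By Mayer–Vietoris, the reduced cohomology of the fibre is the direct sum of the reduced cohomologies of the complements of the single points and circles. For the complement of the $j$-th one, $\omega_{ij}$ generates $H^2$, since it has degree one on a large sphere. If the $j$-th one is a circle, then $\alpha_{ij}$ generates $H^1$, since it is $\pm1$ on a meridian.

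By Leray–Hirsch and the induction hypothesis, $H^*(F_I)$ is thus a free $\mathcal A_{S'}^{I'}$-module with basis
$$1,\qquad\omega_{ij}\ \ (j\in S'),\qquad\alpha_{ij}\ \ (j\in S\setminus I).\tag{7}$$

The non-zero generators of $\mathcal A_S^I$ that involve the index $i$ all appear in (7). Relations (2)–(5) rewrite the product of any two of them as a sum of terms containing at most one. So the elements (7) span $\mathcal A_S^I$ over $\mathcal A_{S'}^{I'}$. The map $\Phi_I$ takes this spanning set to a basis, so it is an isomorphism.

**The case $I=\emptyset$.** By Lemma 2.4 and the previous case, the Mayer–Vietoris spectral sequence reads
$$E_1^{p,*}=\bigoplus_{|J|=p+1}\mathcal A_S^J\ \Longrightarrow\ H^*(R_S).$$
The differential $d_1$ is the alternating sum of the quotient maps, so it preserves hoop degree.

Fix $a$ and let $Z=\{j:a_j=0\}$. In hoop degree $a$, the complex $(E_1,d_1)$ is the simplicial cochain complex of the full simplex on $Z$, with coefficients in $\mathcal A_S(a)$. If $Z\neq\emptyset$, its cohomology is $\mathcal A_S(a)$, placed at $p=0$. If $Z=\emptyset$ the same is true, since both vanish by Lemma 3.3.

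So $E_2$ is concentrated at $p=0$. Restriction to the faces therefore identifies $H^*(R_S)$ with $E_2^{0,*}$, and its composite with $\Phi_\emptyset$ is the isomorphism $\mathcal A_S\cong E_2^{0,*}$ just found. $\square$

### 3.3. Betti numbers

**Theorem 3.5.** *Let $|S|=n\ge1$. Each $\mathcal A_S(a)$ is a free $H^*(X)$-module with a basis of monomials in the Gauss classes. If a basis element of degree $d$ and hoop degree $a$ is counted as $t^d\prod_jq_j^{a_j}$, the total count is*
$$p_S=\prod_{k=1}^{n-1}\Big(1+t\sum_{j\in S}q_j+kt^2\Big).\tag{8}$$

*Proof.* We induct on $n$, the case $n=1$ being clear. By Lemma 3.3 we may assume $a_i=0$ for some $i$. By (7) with $I=\{i\}$,
$$\mathcal A_S(a)=\mathcal A_{S'}(a)\ \oplus\ \bigoplus_{j\in S'}\omega_{ij}\,\mathcal A_{S'}(a)\ \oplus\bigoplus_{j\in S',\,a_j>0}\alpha_{ij}\,\mathcal A_{S'}(a-e_j).$$
This gives a monomial basis. The count does not depend on the choice of $i$, as it is the Poincaré polynomial of $\mathcal A_S(a)\otimes_{H^*(X)}\mathbb Q$. Therefore, for every $i$,
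$$p_S|_{q_i=0}=p_{S'}\cdot\Big(1+t\sum_{j\ne i}q_j+(n-1)t^2\Big).$$

So the two sides of (8) agree whenever some $q_i$ is zero, and their difference is divisible by $\prod_iq_i$. Neither side has a monomial divisible by this product. For the left side this is Lemma 3.3, and the right side has degree $n-1$ in the $q_i$. $\square$

Setting all $q_j=1$ gives the Poincaré polynomials of Section 1.2.

## 4. Formality and Its Failure

> **Section Summary.** We reduce the formality of $Y_n$ to the existence of two rescalings (4.1). One comes from cabling (4.2). The other comes from an associator, after $Y_n$ is cut up according to the heights of the rings (4.3). Once the rings may tilt, a Massey product appears (4.4).

### 4.1. Two rescalings

Let $\Omega$ denote Sullivan's functor of rational polynomial forms. It takes values in commutative differential graded algebras (cdgas). Call an endomorphism of $H^*(Y;\mathbb Q)$ *liftable* if it is induced by an endomorphism of $\Omega(Y)$ in the homotopy category of cdgas. Composites of liftable endomorphisms are liftable.

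**Theorem 4.1.** *For every $n$, the space $Y_n$ is formal over $\mathbb Q$.*

We use Sullivan's criterion [Su], in a form that needs no nilpotence assumption [DH]. Its short proof is recalled in Section 5.1.

**Lemma 4.2.** *Let $Y$ be connected. If the automorphism that multiplies each $H^d(Y;\mathbb Q)$ by $2^d$ is liftable, then $Y$ is formal.*

By Theorem 3.2, $Y_n$ is connected and its cohomology is generated by the Gauss classes. So Theorem 4.1 follows from Lemma 4.2 and the next two propositions.

**Proposition 4.3.** *There is a liftable endomorphism of $H^*(Y_n;\mathbb Q)$ with $\alpha_{ij}\mapsto2\alpha_{ij}$ and $\omega_{ij}\mapsto\omega_{ij}$.*

**Proposition 4.4.** *There is a liftable endomorphism of $H^*(Y_n;\mathbb Q)$ with $\alpha_{ij}\mapsto\alpha_{ij}$ and $\omega_{ij}\mapsto4\omega_{ij}$.*

### 4.2. Cabling

*Proof of Proposition 4.3.* For a configuration in $Y_n$, let $\delta$ be one third of the minimum of all the radii and all the distances between rings. Replace ring $i$ by its $(2,1)$-cable
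$$\theta\mapsto c_i+\big((r_i+\delta\cos\theta)\cos2\theta,\ (r_i+\delta\cos\theta)\sin2\theta,\ \delta\sin\theta\big).$$
These curves are disjoint unknots, and they form an unlink when the rings are far apart. As $Y_n$ is connected, we obtain a map $\kappa\colon Y_n\to E_n$.

Letting $\delta$ decrease to zero deforms the Gauss maps of the cables into $g_{ij}(2\theta_i,2\theta_j)$. Hence
$$\kappa^*\alpha_{ij}=2\alpha_{ij},\qquad\kappa^*\omega_{ij}=\omega_{ij}.$$

It remains to return from $E_n$ to $Y_n$. Choose a cocycle generating $H^3(E_1;\mathbb Q)$, and let $\eta_i\in\Omega^3(E_n)$ be its pullback along the $i$-th component. The $\varepsilon_j$ vanish rationally, so Theorem 3.2 gives
$$H^*(E_n;\mathbb Q)=H^*(Y_n;\mathbb Q)\otimes\Lambda(\eta_1,\dots,\eta_n).$$

Form the cdga $\mathcal F=\Omega(E_n)\otimes\mathbb Q[y_1,\dots,y_n]$, where $y_i$ has degree 2 and $dy_i=\eta_i$. Filter it by degree in the $y_i$. The first page of the spectral sequence is $H^*(Y_n;\mathbb Q)$ tensored with the Koszul complex $\Lambda(\eta_i)\otimes\mathbb Q[y_i]$. So $H^*(\mathcal F)$ is the quotient of $H^*(E_n;\mathbb Q)$ by the $\eta_i$.

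If $f\colon Y_n\to E_n$ is a map such that all the $f^*\eta_i$ are exact, then $f^*$ extends to a cdga map $\tilde f\colon\mathcal F\to\Omega(Y_n)$. This applies to the inclusion $\iota$ and to $\kappa$. Indeed, their $i$-th components factor through the contractible spaces of parameters $(c_i,r_i)$ and $(c_i,r_i,\delta)$ with $0<\delta<r_i$.

The map $\tilde\iota$ is a quasi-isomorphism, and $\tilde\kappa\circ\tilde\iota^{-1}$ is the required lift. $\square$

### 4.3. Heights and associators

Let $D$ be the little 2-discs operad, with $D(\emptyset)$ a point. For a finite set $B$, let $\mathfrak t_B$ be the Drinfel'd–Kohno Lie algebra, with its generators $t_{ij}$ in weight 1. Let $C(B)$ be its Chevalley–Eilenberg cochain algebra, built on the graded dual. The $C(B)$ form a cooperad of cdgas, and the differentials, products and cocompositions all preserve weight.

We need the following form of the formality of $D$, due to Tamarkin [Ta] and Fresse [Fr, Part 2, Chapter 14].

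**Fact 4.5.** *There is a simplicial operad $O$, with $O(\emptyset)$ a point, that is joined to the singular complex of $D$ by a zigzag of weak equivalences of such operads. There are quasi-isomorphisms of cdgas $C(B)\to\Omega(O(B))$ compatible with relabellings and with all partial compositions, including those with $O(\emptyset)$.*

Here $O$ is the nerve of the operad of parenthesized braids. The maps come from the homomorphic expansion of that operad determined by a rational associator [BN].

*Proof of Proposition 4.4.* We build a weight-graded model of $Y_n$, in which the $\alpha_{ij}$ have weight 0 and the $\omega_{ij}$ have weight 1. Multiplication by $4^{w}$ in weight $w$ is then the required lift.

**Step 1: cutting by heights.** Let $P(B)$ be the space of configurations of disjoint round circles in the plane, labelled by $B$.

The hyperplanes $h_i=h_j$ cut the space $\mathbb R^n$ of heights into cells, one for each ordered partition of $\{1,\dots,n\}$. Write $\sigma\le\tau$ if the cell $\sigma$ lies in the closure of $\tau$. Put
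$$W_\sigma=\prod_{B\text{ a block of }\sigma}P(B)\ \subset\ (\mathbb R^2\times(0,\infty))^n.$$
These sets are open, and $W_\sigma\subset W_\tau$ when $\sigma\le\tau$. We have $Y_n=\bigcup_\sigma\sigma\times W_\sigma$.

Let $\operatorname{St}(\tau)$ be the union of the cells $\ge\tau$. It is open and convex. Let $Q$ be the poset of pairs $\sigma\le\tau$, where $(\sigma,\tau)\preceq(\sigma',\tau')$ means $\sigma\le\sigma'$ and $\tau'\le\tau$. The open sets
$$U_{\sigma,\tau}=\operatorname{St}(\tau)\times W_\sigma\subset Y_n$$
increase along $Q$.

By [Lu, Theorem A.3.1], the map $\operatorname{hocolim}_QU\to Y_n$ is a weak equivalence provided that, for each point of $Y_n$, the poset of indices whose sets contain that point is contractible. Take a point $(h,z)$ with $h$ in the cell $\rho$. The poset in question consists of the pairs $\sigma\le\tau\le\rho$ with $z\in W_\sigma$. It is contracted by the natural inequalities
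$$(\sigma,\tau)\succeq(\sigma,\rho)\preceq(\rho,\rho).$$
Projecting away the convex factors, we conclude that
$$Y_n\simeq\operatorname*{hocolim}_{(\sigma,\tau)\in Q}\ \prod_{B\in\sigma}P(B).\tag{9}$$
The maps in this diagram are assembled from the forgetful maps $P(B)\to P(B')$, for $B'\subset B$.

**Step 2: circles in the plane.** For any operad $O'$ with $O'(\emptyset)$ a point, define
$$P_{O'}(B)=\coprod_T\ \prod_{b\in B\sqcup\{0\}}O'(\operatorname{ch}_T(b)).$$
Here $T$ runs over the trees with vertex set $B\sqcup\{0\}$ and root $0$, and $\operatorname{ch}_T(b)$ is the set of children of $b$.

To forget $b\in B$, hand its children to its parent and apply the partial composition $\circ_b$. By associativity, the order in which labels are forgotten does not matter. The construction uses no operadic unit, and it preserves weak equivalences.

Let $D^\circ\subset D$ consist of the configurations of disjoint closed discs inside the open unit disc. It is closed under composition, and the inclusion is a weak equivalence. The space $P_{D^\circ}(B)$ is exactly the space of disjoint circles in the open unit disc, with $T$ recording how they nest. By rescaling, its inclusion into $P(B)$ is a weak equivalence.

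All these maps commute with forgetting. So in (9) we may replace $P$ by $P_O$.

**Step 3: the model.** Put
$$\mathcal C(B)=\prod_T\ \bigotimes_bC(\operatorname{ch}_T(b)).$$
Cocomposition gives weight-preserving maps $\mathcal C(B')\to\mathcal C(B)$ for $B'\subset B$. By Fact 4.5 and the Künneth theorem, there are quasi-isomorphisms $\mathcal C(B)\to\Omega(P_O(B))$ compatible with these maps. Hence
$$\mathcal D(\sigma,\tau)=\bigotimes_{B\in\sigma}\mathcal C(B)$$
is a diagram of weight-graded cdgas modelling the diagram in (9).

Let $\mathcal M_n$ be its Thom–Whitney totalization [NA]. An element of $\mathcal M_n$ is a family of elements of $\Omega(\Delta^k)\otimes\mathcal D(x_0)$, one for each chain $x_0\prec\dots\prec x_k$ in $Q$, compatible along faces. Totalization preserves quasi-isomorphisms, and it turns forms on a diagram into a model for the homotopy colimit. So $\mathcal M_n$ is a model of $Y_n$. It is weight-graded, with $\Omega(\Delta^k)$ in weight 0.

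**Step 4: the weights of the generators.** Steps 1–3 are natural under forgetting rings. So $H^*(Y_2;\mathbb Q)\to H^*(Y_n;\mathbb Q)$ preserves weights for each pair of labels, and it suffices to treat $n=2$.

In that case (9) is the unreduced suspension of $P(\{1,2\})\simeq\mathrm{pt}\sqcup\mathrm{pt}\sqcup S^1$. The Mayer–Vietoris isomorphism
$$\widetilde H^{d-1}(P(\{1,2\});\mathbb Q)\cong H^d(Y_2;\mathbb Q)\qquad(d\ge1)$$
preserves weights. The group $H^0$ of $P(\{1,2\})$ has weight 0. Its $H^1$ is dual to $t_{12}$ and has weight 1. Thus $\alpha_{12},\alpha_{21}$ have weight 0 and $\omega_{12}$ has weight 1. $\square$

This completes the proof of Theorem 4.1.

### 4.4. Tilting rings and a Massey product

The rational cohomology ring of $E_n$ is that of the formal space $Y_n\times SO(3)^n$. The two spaces nevertheless have different rational homotopy types.

**Theorem 4.6.** *For $n\ge2$, the Massey product $\langle\alpha_{12}+\alpha_{21},\,\omega_{12},\,\omega_{12}\rangle\subset H^4(E_n;\mathbb R)$ is defined and does not contain zero. Hence $E_n$ is not formal, over $\mathbb R$ or over $\mathbb Q$.*

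*Proof.* The product is defined by (2). The forgetful map $E_n\to E_2$ has a section, given by adding rings far away. So by naturality we may take $n=2$. We work with de Rham forms on $R_{\{1,2\}}$, for $X=SO(3)^2$.

Let $v$ now be the rotation-invariant form of total area 1 on $S^2$. The action $m$ satisfies $m^*v=v+d\xi$ for some 1-form $\xi$ on $SO(3)\times S^2$. Since $(m^*v)^2=0$, the form $\xi(2v+d\xi)$ is closed. Call its class
$$\eta\in H^3(SO(3)\times S^2;\mathbb R)=H^3(SO(3);\mathbb R).$$
Its integral over the double cover $S^3$ is the Hopf invariant of the Hopf map, so $\eta\ne0$. By Theorem 3.2, the classes $\eta_j=A_j^*\eta$ for $j=1,2$ form a basis of $H^3(R_{\{1,2\}};\mathbb R)$.

Represent $\omega_{12}$ by $w=g_{12}^*v$, taken at $\theta_1=\theta_2=0$. Then $w^2=0$ as a form. Represent $\alpha_{12}+\alpha_{21}$ by a form $a$. Up to sign, the Massey product consists of the classes
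$$[bw]+[a][z],\qquad\text{where }db=aw\text{ and }dz=0.$$

We compute $[bw]$ on $F_{\{1\}}^\circ$, using the coordinates (6). There
$$w=w_0+d\xi,\qquad a=a_0+df,$$
where $w_0$ and $a_0$ are closed forms pulled back from $N$, $f$ is a function, and $\xi$ is pulled back along $(A_2,g_0)$. Choose $b_0$ on $N$ with $db_0=a_0w_0$. Then
$$b=b_0-a_0\xi+fw+b',$$
with $b'$ closed. The second real cohomology of this face is spanned by $[w]$, so $[b'w]=0$.

Since $d(b_0\xi)=a_0w_0\xi+b_0\,d\xi$ and $H^4(N)=0$, we find
$$[bw]=[b_0w_0-a_0\xi(2w_0+d\xi)]=-\alpha_{12}\eta_2\quad\text{on }F^\circ_{\{1\}}.$$
Exchanging the two labels replaces $(b,w)$ by $(-b,-w)$. So likewise $[bw]=-\alpha_{21}\eta_1$ on $F_{\{2\}}^\circ$.

Suppose that $[bw]+[a][z]=0$. On the first face, $\alpha_{12}\eta_1$ and $\alpha_{12}\eta_2$ are linearly independent by (6), so $[z]=\eta_2$. The second face gives $[z]=\eta_1$. This is a contradiction. $\square$

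## 5. Odds and Ends

### 5.1. Proof of Lemma 4.2

Represent the lift by a strict endomorphism of a minimal Sullivan model, and pass to the augmentation ideal. Homotopy transfer gives a $C_\infty$-structure $(m_2,m_3,\dots)$ on the reduced cohomology, together with a $C_\infty$-automorphism $f=(f_1,f_2,\dots)$ of this structure. Here $f_1$ is multiplication by $2^d$ in degree $d$. The map $m_r$ has degree $2-r$, and $f_r$ has degree $1-r$.

Any $r$-linear map $\varphi$ of degree $e$ satisfies
$$f_1\varphi=2^e\varphi f_1^{\otimes r}.$$

Suppose that $r\ge2$ and $f_2=\dots=f_{r-1}=0$. Transport everything along the $C_\infty$-isomorphism whose only components are the identity and one map $\varphi_r$ of degree $1-r$. This leaves the lower components of $f$ alone, and changes $f_r$ by
$$\varphi_rf_1^{\otimes r}-f_1\varphi_r=(1-2^{1-r})\,\varphi_rf_1^{\otimes r}.$$
So a suitable $\varphi_r$ makes $f_r$ zero.

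These changes converge arity by arity, and in the limit $f=f_1$. Then $f_1m_r=m_rf_1^{\otimes r}$ for all $r$. That is, $(1-2^{2-r})m_r=0$, and so $m_r=0$ for $r\ge3$. $\square$

### 5.2. Two consequences

**Corollary 5.1.** *The suspension of $Y_n$ is homotopy equivalent to a wedge of spheres.*

*Proof.* Each Gauss class is pulled back from a sphere. By taking smash products, so is each basis monomial of positive degree in Theorem 3.5. Adding the suspensions of these maps gives a homology isomorphism from $\Sigma Y_n$ to a wedge of spheres. Both spaces are simply connected. $\square$

**Corollary 5.2.** *The classifying map $Y_n\to BP\Sigma_n$ identifies $H^*(P\Sigma_n)$ with the subring of $H^*(Y_n)$ generated by the $\alpha_{ij}$.*

*Proof.* By [JMM], $H^*(P\Sigma_n)$ is torsion-free and generated in degree 1, with Poincaré polynomial $(1+nt)^{n-1}$. So it maps onto this subring. The subring is the part of $H^*(Y_n)$ in which the degree equals the total hoop degree. By (8) it has the same Poincaré polynomial. $\square$

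### 5.3. What is left open

Our results concern labelled, parametrized unlinks. The cohomology of the unparametrized spaces is the equivariant cohomology of $E_n$ for a reparametrization group, and we have not computed it. Nor have we found an explicit rational model for $E_n$. By Theorem 4.6, its cohomology ring is not one.

## 6. Glossary of notation

| Symbol | Meaning | Section |
|---|---|---|
| $\alpha_{ij},\ \omega_{ij}$ | Gauss classes, of degrees 1 and 2 | 2.3 |
| $\varepsilon_j$ | the 2-torsion class of the $j$-th frame | 2.3 |
| $\eta_j$ | the degree 3 class of the $j$-th frame | 4.2, 4.4 |
| $\kappa$ | the cabling map | 4.2 |
| $\Omega$ | rational polynomial forms | 4.1 |
| $\mathcal A_S,\ \mathcal A_S^I$ | the presented algebra and its quotients | 3.1 |
| $E_n$ | smooth parametrized unlinks | Abstract, 2.1 |
| $F_I,\ F_I^\circ$ | closed and open faces of $R_S$ | 2.1 |
| $g_{ij}$ | Gauss maps | 2.3 |
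| $N$ | the complement of a circle | 2.3 |
| $P(B)$ | disjoint circles in the plane | 4.3 |
| $R_S$ | unlinked rings, possibly of radius zero | 2.1 |
| $Y_n$ | horizontal rings | 1.1 |
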